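\documentclass[aps,pra,twocolumn,amsmath,amssymb]{revtex4-1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Cov}{Cov}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bn}{\mathbf{n}}

\begin{document}

\title{Many-particle quantum transport between finite reservoirs beyond metastability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study how two finite particle reservoirs equilibrate through a lattice, in the local master equation approach, without assuming a quasi-stationary state on the lattice. For non-interacting bosons or fermions we find an exact current law, and use it to prove three results. They hold at all times and at any bias, with constants independent of the lattice, which may have any geometry and a size $M$ up to a fixed fraction of the particle number $N$. First, the nonlinear quantum-classical master equations of Amato \textit{et al.} give the mean reservoir populations of the linear, number-resolved master equation up to $O(1)$ particles. Second, their solution obeys a single solvable rate equation up to $O(M)$ particles, which is optimal. Third, the populations are Gaussian up to corrections $O(\sqrt{M/N})$, with a variance that we determine. For a uniform chain, this extends the equilibration law from the metastable range $M\ll N^{1/3}$ to all $M\ll N$. For fermionic chains with arbitrary density interactions, we obtain the first two results with chain-dependent constants, and prove that the equilibration rate is positive.
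\end{abstract}

\maketitle

\section{Introduction}

Transport theory usually treats the leads attached to a conductor as inexhaustible \cite{Datta,Landi}. In experiments with ultracold atoms the leads are finite clouds, and the current is inferred from the decay of their population imbalance \cite{Brantut,Krinner}. The reservoirs are then dynamical variables, with mean values and fluctuations of their own.

This situation has been modelled by inserting time-dependent chemical potentials into stationary current formulas \cite{Bruderer,Gallego,Schaller}. Bruderer and Belzig \cite{Bruderer} also described the number fluctuations in this way, as counting noise which is damped by the reservoirs. Amato \textit{et al.} \cite{Amato,AmatoLetter} retained the coherent lattice dynamics, and proposed nonlinear quantum-classical master equations for lattice and reservoirs. For a uniform, non-interacting chain they deduced the rate of the final exponential decay. Finite baths have further been described by linear master equations which resolve a conserved bath variable \cite{Esposito,Breuer,Riera,Moreira}, and Ref.~\cite{Riera} recovers from these a self-consistent bath temperature, at first order in a perturbative expansion. Equilibration through a Bose-Hubbard lattice was recently simulated \cite{Kolovsky}. Rigorous scaling limits are available for classical particles hopping on a line with finite reservoirs \cite{Nguyen,Franco}.

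The theory of Ref.~\cite{Amato} contains two approximations for which, to our knowledge, no error bound is known. The fluctuating reservoir populations are replaced by their means, over times which grow with the particle number $N$. And the lattice is taken to be \textit{metastable}, i.e., stationary with respect to the instantaneous reservoir states. Since a chain of $M$ sites relaxes in a time $\propto M^3$ \cite{Amato}, while the reservoirs equilibrate in a time $\propto N$, metastability needs $M\ll N^{1/3}$. This is restrictive for the few thousand particles considered there.

Here, we bound the error of the first approximation and remove the second. We add to the population of one reservoir those lattice particles which will eventually exit into it. This sum obeys an exact current law, in which the lattice appears through one number only. We thereby control the means and the fluctuations of the reservoir populations uniformly in time \textit{and in the lattice}, however slowly the latter relaxes. A variant of the construction applies to interacting fermions. As in Ref.~\cite{Amato}, the local Markovian coupling to internally thermalized reservoirs at fixed temperature is part of the model, and is not derived here.

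Section~\ref{sec:model} defines the model, and Sec.~\ref{sec:law} derives the current law. In Sec.~\ref{sec:dyn} we solve the quantum-classical equations [Eq.~\eqref{eq:main1}] and establish their accuracy [Eqs.~\eqref{eq:main2}]. Section~\ref{sec:fluct} gives the distribution of the reservoir populations [Eq.~\eqref{eq:main3}], and Sec.~\ref{sec:int} treats interactions [Eqs.~\eqref{eq:main4}]. The longer estimates are proved in the appendices.

\section{Finite reservoirs: open system approach}
\label{sec:model}

\subsection{The model}

For an $M\times M$ matrix $B$, write $\hat B=\sum_{jk}B_{jk}a_j^\dagger a_k$. Upper signs refer to bosons and lower signs to fermions. Until Sec.~\ref{sec:int} the lattice Hamiltonian is $H_S=\hat h$, with an arbitrary Hermitian matrix $h$. Reservoir $r\in\{L,R\}$ couples with rate $\gamma_r>0$ to a normalized mode $u_r$, e.g., a site. We set
\begin{equation}
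\Gamma_r=\gamma_r|u_r\rangle\langle u_r|,\qquad \Gamma=\Gamma_L+\Gamma_R,
\end{equation}
as well as $a^\dagger(w)=\sum_jw_ja_j^\dagger$ and $a_r=a(u_r)$. Initially the lattice is empty, and the reservoirs hold $N_L(0)+N_R(0)=N$ particles.

A reservoir with $N_r$ particles has the occupation $n_r=\phi_r(N_r)$ at the resonant energy $\varepsilon_S$. We assume that $\phi_r$ is twice continuously differentiable on $[0,N]$, and that, for some constant $K$,
\begin{equation}
\phi_r(0)=0,\quad \frac1{KN}\le\phi_r'\le\frac KN,\quad |\phi_r''|\le\frac K{N^2},
\label{eq:H}
\end{equation}
with $\phi_r\le1-1/K$ for fermions. The two reservoirs need not be identical.

These conditions express extensivity. For an ideal gas at fixed positive temperature, with a density of states proportional to $N$, both $N_r/N$ and $n_r$ are smooth functions of the fugacity with positive derivative. Hence Eq.~\eqref{eq:H} holds with $K$ independent of $N$, provided, for bosons, that $N$ particles in one reservoir stay below the condensation threshold. This includes harmonic traps as used in Ref.~\cite{Amato}.

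Except in Sec.~\ref{sec:int} and Appendix~\ref{app:int}, the constants $C$ and $c_0>0$, and those implied by $O(\cdot)$, depend \textit{only on} $K$. In particular, they do not depend on $t$, $N$, $M$, $h$ or $\gamma_r$.

\subsection{Master equations}

With $\cD[A]\rho=A\rho A^\dagger-\frac12\{A^\dagger A,\rho\}$ and $\bn=(n_L,n_R)$, let
\begin{equation}
\cL_\bn=-i[H_S,\cdot]+\sum_r\gamma_r\big(n_r\cD[a_r^\dagger]+(1\pm n_r)\cD[a_r]\big).
\end{equation}
The \textit{quantum-classical} equations of Ref.~\cite{Amato} are
\begin{equation}
\dot\rho_S=\cL_\bn\rho_S,\qquad
\dot N_r=\gamma_r\big(\Tr a_r^\dagger a_r\rho_S-n_r\big),
\label{eq:QC}
\end{equation}
with $n_r=\phi_r(N_r)$. They conserve the particle number, and an empty reservoir can only gain particles, so that $0\le N_r\le N$.

To dispense with the use of mean populations in the rates, we keep $\hat N_r$ as an operator with integer eigenvalues, in the spirit of Refs.~\cite{Esposito,Breuer,Riera}. Let $\ell_r$ lower $\hat N_r$ by one. The \textit{number-resolved} master equation is
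\begin{equation}
\dot\rho=-i[H_S,\rho]+\sum_A\cD[A]\rho ,
\label{eq:NR}
\end{equation}
where $A$ runs over the four jump operators
\begin{equation}
a_r^\dagger\ell_r\sqrt{\gamma_r\hat n_r},\qquad
a_r\ell_r^\dagger\sqrt{\gamma_r(1\pm\hat n_r)} .
\end{equation}
One may take $\hat n_r=\phi_r(\hat N_r)$. To leave room for differences between statistical ensembles, we allow any function $\hat n_r\ge0$ of $\hat N_r$ which vanishes at $\hat N_r=0$ and obeys $\|\hat n_r-\phi_r(\hat N_r)\|\le K/N$.

Equation~\eqref{eq:NR} is linear and retains the correlations between lattice and reservoirs. It conserves $\hat N_L+\hat N_R+\hat N_S=N$, with $\hat N_S$ the lattice population, and thus acts in finite dimension, also for bosons. Brackets $\av{\cdot}$ always refer to its solution, while $N_r(t)$ and $n_r(t)$ refer to Eqs.~\eqref{eq:QC}. We write $\delta O=O-\av O$ and $\Delta^2O=\av{(\delta O)^2}$.

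Let $\cG$ be the Heisenberg generator of Eq.~\eqref{eq:NR}. The (anti)commutation relations give
\begin{subequations}
\label{eq:G}
\begin{align}
\cG\hat N_r&=\hat\Gamma_r-\gamma_r\hat n_r,\\
\cG\hat B&=\widehat{\cK B}+\sum_r\hat n_r\tr\Gamma_rB,
\end{align}
\end{subequations}
where $\cK B=i[h,B]-\frac12\{\Gamma,B\}$. Products of $\hat n_r$ with lattice operators have cancelled between gain and loss. The same relations, with $n_r$ in place of $\hat n_r$, govern the mean values under Eqs.~\eqref{eq:QC}. The single particle density matrix (SPDM) $\sigma_{jk}=\Tr a_k^\dagger a_j\rho_S$ is therefore
\begin{equation}
\sigma(t)=\sum_r\int_0^t ds\;n_r(t-s)\,W_s\Gamma_rW_s^\dagger ,
\label{eq:sigma}
\end{equation}
with $W_s=e^{-ihs-\Gamma s/2}$. The SPDM $\tilde\sigma$ of Eq.~\eqref{eq:NR} has the same form, with $\av{\hat n_r}$ in place of $n_r$. Note that
\begin{equation}
\int_0^t ds\,W_s\Gamma W_s^\dagger=1-W_tW_t^\dagger<1 ,
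\label{eq:norm}
\end{equation}
so that $0\le\tilde\sigma\le C$.

\section{Exact current law}
\label{sec:law}

\subsection{Exit operators}

Eigenvectors of $h$ orthogonal to both $u_L$ and $u_R$ are never populated, and we discard their span. Then $h-i\Gamma/2$ has no real eigenvalue, and $W_s\to0$ as $s\to\infty$. We shall never need the speed of this decay.

For any matrix $B$, put $B(s)=W_s^\dagger BW_s=e^{s\cK}B$. The \textit{exit operators}
\begin{equation}
F_r=\int_0^\infty ds\,\Gamma_r(s)
\end{equation}
satisfy
\begin{equation}
F_r\ge0,\qquad F_L+F_R=1,\qquad \cK F_r=-\Gamma_r .
\label{eq:F}
\end{equation}
The expectation value of $F_r$ is the probability that a particle on the lattice leaves through contact $r$. These operators are counterparts of the hitting probabilities of random walks \cite{Doyle}, and of B\"uttiker's emissivities \cite{Buttiker}.

The trace of the last relation in \eqref{eq:F} gives $\tr\Gamma F_L=\gamma_L=\tr\Gamma_L(F_L+F_R)$. Hence
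\begin{equation}
g\equiv\tr\Gamma_RF_L=\tr\Gamma_LF_R=\int\frac{dE}{2\pi}\,\mathcal T(E),
\label{eq:g}
\end{equation}
where the last step is Parseval's identity, and
\begin{equation}
\mathcal T(E)=\gamma_L\gamma_R\,|\langle u_R|(E-h+i\Gamma/2)^{-1}|u_L\rangle|^2
\end{equation}
is the transmission probability. We assume $g>0$, but it may be arbitrarily small.

\subsection{Dressed reservoir population}

Define
\begin{equation}
\hat Q=\hat N_L+\hat F_L=N-\hat N_R-\hat F_R .
\end{equation}
When Eqs.~\eqref{eq:G}, \eqref{eq:F} and \eqref{eq:g} are combined, all lattice operators cancel, and we obtain
\begin{equation}
\cG\hat Q=-g\,(\hat n_L-\hat n_R).
\label{eq:law}
\end{equation}
Likewise, under Eqs.~\eqref{eq:QC}, $q=N_L+\tr F_L\sigma$ obeys
\begin{equation}
\dot q=-g\,(n_L-n_R).
\label{eq:lawQC}
\end{equation}
For stationary $\sigma$ this identifies $g$ as the steady current per unit occupation difference. But Eqs.~\eqref{eq:law} and \eqref{eq:lawQC} hold for \textit{every} state of the lattice. Moreover, $0\le\hat Q-\hat N_L\le\hat N_S$. These two facts will replace metastability.

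\section{Equilibration dynamics}
\label{sec:dyn}

\subsection{Solution of the quantum-classical equations}

Let $V(y)=\phi_L(y)-\phi_R(N-y)$ and $I(y)=gV(y)$, and let $x(t)\in[0,N]$ solve the scalar rate equation
\begin{equation}
\dot x=-I(x),\qquad x(0)=N_L(0).
\label{eq:RC}
\end{equation}
This is the type of equation postulated in quasi-stationary treatments \cite{Bruderer,Gallego}. We now bound its distance from Eqs.~\eqref{eq:QC}.

Neither occupation ever exceeds $n_{\max}=\max_rn_r(0)$. Indeed, suppose that the level $n_{\max}+\epsilon$, with $\epsilon>0$, is first reached by $n_r$ at time $t$. Equations~\eqref{eq:sigma} and \eqref{eq:norm} give $\sigma(t)<n_{\max}+\epsilon$, hence $\dot N_r(t)<0$, a contradiction. Consequently $0\le\sigma\le n_{\max}$, and $\eta_r=\tr F_r\sigma$ lies between $0$ and $m_r=n_{\max}\tr F_r$, where $m_L+m_R\le Mn_{\max}$.

Extend $\phi_r$ linearly beyond $[0,N]$. By monotonicity, $n_L-n_R=\phi_L(q-\eta_L)-\phi_R(N-q-\eta_R)$ satisfies
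\begin{equation}
V(q-m_L)\le n_L-n_R\le V(q+m_R).
\end{equation}
By Eq.~\eqref{eq:lawQC}, $q-m_L$ is thus a subsolution and $q+m_R$ a supersolution of Eq.~\eqref{eq:RC}. Since $q(0)=x(0)$, the comparison principle gives $q-m_L\le x\le q+m_R$. We insert $N_L=q-\eta_L$ and find that, \textit{for every lattice and all} $t\ge0$,
\begin{equation}
|N_L(t)-x(t)|\le Mn_{\max}.
\label{eq:main1}
\end{equation}
By symmetry, the same bound holds for $|N_R-(N-x)|$.

Equation~\eqref{eq:RC} can be integrated at any bias. Let $x_\infty$ be the unique zero of $V$, and
\begin{equation}
\alpha=I'(x_\infty)=g\,[\phi_L'(x_\infty)+\phi_R'(N-x_\infty)].
\label{eq:alpha}
\end{equation}
The function
\begin{equation}
\psi(y)=(y-x_\infty)\exp\!\int_{x_\infty}^y\!dz\Big[\frac{\alpha}{I(z)}-\frac1{z-x_\infty}\Big]
\label{eq:psi}
\end{equation}
solves $I\psi'=\alpha\psi$, so that
\begin{equation}
\psi(x(t))=\psi(N_L(0))\,e^{-\alpha t}.
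\label{eq:sol}
\end{equation}
Write $I(y)=\alpha(y-x_\infty)b(y)$. By Eq.~\eqref{eq:H}, $1/C\le b\le C$ and $|b'|\le C/N$, while $b(x_\infty)=1$. The integrand in Eq.~\eqref{eq:psi} is then $O(1/N)$, and $\psi'$ equals the exponential factor divided by $b$. Hence
\begin{equation}
\psi'(x_\infty)=1,\quad 1/C\le\psi'\le C,\quad |\psi''|\le C/N .
\label{eq:psibounds}
\end{equation}

\subsection{Accuracy of the quantum-classical equations}

In Appendix~\ref{app:var} we show that $\Delta^2\hat N_r\le CN$ at all times, if $M\le c_0N$. Taylor expansion then gives $\av{\hat n_r}=\phi_r(\av{\hat N_r})+O(1/N)$. We must exclude that this small error accumulates.

Let $d_r=\av{\hat N_r}-N_r$ and $\epsilon_r=\av{\hat n_r}-n_r$. Then $\epsilon_r=\kappa_rd_r+O(1/N)$, with time-dependent slopes $\kappa_r\in[1/(KN),K/N]$. Let $\epsilon$ be the maximum of $|\epsilon_L|$ and $|\epsilon_R|$ over an arbitrary interval $[0,t]$. On that interval, Eqs.~\eqref{eq:sigma} and \eqref{eq:norm} give $\|\tilde\sigma-\sigma\|\le\epsilon$ in operator norm. Thus $e_r=\tr F_r(\tilde\sigma-\sigma)$ obeys $|e_r|\le M\epsilon$.

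The difference $d=\av{\hat Q}-q=d_L+e_L=-d_R-e_R$ vanishes initially. By Eqs.~\eqref{eq:law} and \eqref{eq:lawQC},
\begin{equation}
\dot d=-g\big[\kappa_L(d-e_L)+\kappa_R(d+e_R)+O(1/N)\big].
\end{equation}
The right-hand side is directed towards zero whenever $|d|>M\epsilon+C$. Therefore $|d_r|\le2M\epsilon+C$, and $\epsilon\le2K(M/N)\epsilon+C/N$. Choosing $c_0\le1/(4K)$, we get $\epsilon\le C/N$. In summary, \textit{for every lattice with $M\le c_0N$ and all} $t\ge0$,
\begin{subequations}
\label{eq:main2}
\begin{align}
|\av{\hat N_r}_t-N_r(t)|&\le C,\\
\|\tilde\sigma(t)-\sigma(t)\|&\le C/N,\\
\Delta^2\hat N_r&\le CN .
\end{align}
\end{subequations}
Together with Eqs.~\eqref{eq:main1}, \eqref{eq:sol} and \eqref{eq:psibounds}, this yields the equilibration law
\begin{equation}
\av{\hat N_L}_t=x_\infty+\psi(N_L(0))\,e^{-\alpha t}+O(M+Ne^{-2\alpha t}).
\label{eq:decay}
\end{equation}

\subsection{Equilibration without metastability}

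For the uniform chain with tunneling strength $J$ and contacts at its ends, the known steady current \cite{Amato} gives
\begin{equation}
g=\frac{4\gamma_L\gamma_RJ^2}{(4J^2+\gamma_L\gamma_R)(\gamma_L+\gamma_R)} .
\end{equation}
For identical reservoirs, Eq.~\eqref{eq:alpha} is then the rate found in Ref.~\cite{Amato}, up to a relative correction $O(M/N)$. Equation~\eqref{eq:decay} shows that it governs the reservoirs for all $M\ll N$, until the imbalance has dropped to order $M$.

Over most of this range the lattice is not metastable. Let $\zeta$ be a normalized eigenvector of $h$ with energy $E$, and $\zeta_s=W_s^\dagger\zeta$. By the Cauchy-Schwarz inequality,
\begin{equation}
2\frac d{ds}\|\zeta_s-e^{iEs}\zeta\|^2\le\langle\zeta|\Gamma|\zeta\rangle-\langle\zeta_s|\Gamma|\zeta_s\rangle .
\end{equation}
We integrate and use Eq.~\eqref{eq:sigma} to get $\langle\zeta|\sigma(t)|\zeta\rangle\le n_{\max}t\langle\zeta|\Gamma|\zeta\rangle$. For the standing wave $\zeta_j\propto\sin[\pi j/(M+1)]$, this reads
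\begin{equation}
\langle\zeta|\sigma(t)|\zeta\rangle\le2\pi^2(\gamma_L+\gamma_R)\,n_{\max}\,t/M^3 .
\end{equation}
For fixed couplings and $N^{1/3}\ll M\ll N$, this mode is still almost empty at times of order $1/\alpha$, whereas its stationary occupation lies between $n_L$ and $n_R$. The size independence of the equilibration time stated in Ref.~\cite{Amato} thus holds for the reservoirs, but not for the lattice.

The order of the error in Eq.~\eqref{eq:main1} is optimal. Take a chain between identical reservoirs with equal initial populations, so that $x(t)=N/2$. By Eqs.~\eqref{eq:H} and \eqref{eq:main1}, $n_r\ge n_{\max}(1-KM/N)$. By Eq.~\eqref{eq:sigma}, the lattice then asymptotically holds at least $Mn_{\max}(1-KM/N)$ particles, and one reservoir has lost at least half of this number.

\section{Number fluctuations: Bosons versus fermions}
\label{sec:fluct}

The quantum-classical equations contain no information on the distribution of $\hat N_L$ generated by the transport. To describe it, let $\nu_L=\phi_L(x)$ and $\nu_R=\phi_R(N-x)$ be the occupations along the solution of Eq.~\eqref{eq:RC}, and set
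\begin{align}
S={}&g\,[\nu_L(1\pm\nu_R)+\nu_R(1\pm\nu_L)]\notag\\
&\pm g_2\,(\nu_L-\nu_R)^2,
\label{eq:S}
\end{align}
with $g_2=\int dE\,\mathcal T(E)^2/2\pi$. This is the familiar two-terminal noise of scattering theory \cite{Levitov,Blanter}. Define $v(t)$ by
\begin{equation}
\dot v=-2I'(x)\,v+S,\qquad v(0)=0 .
\label{eq:v}
\end{equation}
As proved in Appendix~\ref{app:clt}, \textit{for every lattice with $M\le c_0N$, all $t\ge0$ and all real} $\xi$,
\begin{equation}
\Big|\big\langle e^{i\xi[\hat N_L-N_L(t)]/\sqrt N}\big\rangle_t-e^{-\xi^2v(t)/2N}\Big|\le C_\xi\sqrt{\frac MN},
\label{eq:main3}
\end{equation}
where $C_\xi$ depends only on $K$ and $\xi$.

For $M\ll N$ the reservoir population is therefore asymptotically Gaussian. Its center is given by the quantum-classical equations, and its variance by Eq.~\eqref{eq:v}. The balance of noise and damping which Ref.~\cite{Bruderer} introduced on quasi-stationary grounds is thus valid, in the present model, even when the lattice is far from stationary.

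Apart from its effect on $\phi_r$, the particle statistics enters only through the signs in Eq.~\eqref{eq:S}, which enhance the noise for bosons and reduce it for fermions. At long times $\nu_L,\nu_R\to n^\infty$, and
\begin{equation}
v(\infty)=\frac{n^\infty(1\pm n^\infty)}{V'(x_\infty)} .
\end{equation}
For ideal gases at inverse temperature $\beta$, one has $\phi_r'=\beta n_r(1\pm n_r)/f_r$, with $f_r=\partial N_r/\partial\mu_r$. Then $v(\infty)=f_Lf_R/[\beta(f_L+f_R)]$. For identical reservoirs this is half the grand canonical variance, as befits a fixed total particle number.

\section{Interacting fermions}
\label{sec:int}

Consider now a fermionic chain with contacts at sites $1$ and $M$, and
\begin{equation}
H_S=-\sum_{j=1}^{M-1}\big(J_ja_j^\dagger a_{j+1}+\mathrm{H.c.}\big)+H_{\rm d}.
\label{eq:Hint}
\end{equation}
All $J_j$ are nonzero, and $H_{\rm d}$ is an arbitrary real function of the site occupations. The equations for the SPDM no longer close. In this section, constants may depend on $H_S$, $M$, $\gamma_r$ and $K$, but still not on $t$, $N$ or the initial bias.

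By Eq.~\eqref{eq:H}, the curve $\bn(y)=(\phi_L(y),\phi_R(N-y))$ lies in the compact set
\begin{equation}
\Omega=\{\bn\in[0,1-1/K]^2:\ n_L+n_R\ge1/K\}.
\end{equation}
We show in Appendix~\ref{app:int} that, on $\Omega$, zero is a simple eigenvalue of $\cL_\bn$, and that the stationary current has the form
\begin{equation}
\cI(\bn)=g(\bn)\,(n_L-n_R),\qquad g(\bn)>0,
\label{eq:gint}
\end{equation}
with $g(\bn)$ smooth. Define $x(t)$ and $\psi$ by Eqs.~\eqref{eq:RC} and \eqref{eq:psi}, now with $I(y)=\cI(\bn(y))$ and
\begin{equation}
\alpha=I'(x_\infty)=g(n^\infty,n^\infty)\,V'(x_\infty).
\label{eq:alphaint}
\end{equation}
The function $I$ need not be monotonic. However, Eq.~\eqref{eq:gint} implies the same bounds on $b$ as before. Hence Eqs.~\eqref{eq:sol} and \eqref{eq:psibounds} persist, and $1/C\le N\alpha\le C$.

The role of $\hat F_L$ is taken by a solution $\Phi(\bn)$ of the Poisson equation
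\begin{equation}
\cL_\bn^\dagger\Phi=\gamma_L(n_L-a_1^\dagger a_1)-\cI(\bn),
\label{eq:poisson}
\end{equation}
a standard tool in averaging theory \cite{Pavliotis}. The right-hand side has zero stationary mean. The reduced resolvent therefore provides a Hermitian solution which is smooth on $\Omega$ and commutes with $\hat N_S$. Set
\begin{equation}
X=\psi(\hat N_L)+\psi'(\hat N_L)\,\Phi(\bn(\hat N_L)).
\end{equation}
A unit shift of $\hat N_L$ changes the first term by $\psi'$ times the shift, up to $O(1/N)$, and the second term by $O(1/N)$. In addition, $\hat n_r$ differs from the corresponding component of $\bn(\hat N_L)$ by $O(1/N)$, because $\hat N_S\le M$. Thus, in operator norm,
\begin{align}
\cG X&=\psi'\big[\gamma_L(a_1^\dagger a_1-n_L)+\cL_\bn^\dagger\Phi\big]+O(1/N)\notag\\
&=-\psi'I+O(1/N)=-\alpha X+O(1/N),
\label{eq:GX}
\end{align}
with all functions evaluated at $\hat N_L$.

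Integration gives $\av X_t=\av X_0e^{-\alpha t}+O(1)$. The commutators $[X,A]$ are bounded, so the general variance identity \eqref{eq:var} gives
\begin{equation}
\frac d{dt}\Delta^2X\le-2\alpha\Delta^2X+\frac CN\Delta X+C,
\end{equation}
whence $\Delta^2X\le CN$. Since $\|X-\psi(\hat N_L)\|\le C$, Eq.~\eqref{eq:psibounds} implies first $\Delta^2\hat N_L\le CN$, and then $\psi(\av{\hat N_L})=\av X+O(1)=\psi(x(t))+O(1)$.

For Eqs.~\eqref{eq:QC}, differentiate instead the number $\psi(N_L)+\psi'(N_L)\Tr\rho_S\Phi(\bn(N_L))$. As $\dot N_L$ is bounded, its derivative again has the form \eqref{eq:GX}, so that $\psi(N_L(t))=\psi(x(t))+O(1)$. We conclude that, \textit{for every chain \eqref{eq:Hint} and all} $t\ge0$,
\begin{subequations}
\label{eq:main4}
\begin{align}
|\av{\hat N_L}_t-x(t)|+|N_L(t)-x(t)|&\le C,\\
\Delta^2\hat N_L&\le CN .
\end{align}
\end{subequations}
The quantum-classical equations therefore remain accurate to $O(1)$ particles at any interaction strength. The decay law \eqref{eq:decay} holds with the positive rate \eqref{eq:alphaint}.

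\section{Conclusions}

We have obtained an exact current law for non-interacting particles between finite reservoirs. It shows that the quantum-classical equations of Ref.~\cite{Amato} approximate the number-resolved dynamics uniformly in time and in the lattice, and it reduces them to one solvable equation with an error of optimal order. It also determines the Gaussian fluctuations of the reservoir populations. For $M\ll N$, the lattice affects the decay of the imbalance and its variance only through the two transmission integrals $g$ and $g_2$, whether or not a metastable state is ever formed.

For interacting fermionic chains, the reduction to a rate equation remains valid, with the interacting steady current. Our constants then depend on the chain, since $\Phi$ has no a priori bound like $0\le F_L\le1$. Their growth with $M$ is left open, as are interacting bosons, condensed reservoirs and reservoirs of varying temperature.

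\appendix

\section{Variance bounds}
\label{app:var}

Any Lindblad generator obeys the product rule \cite{Lindblad}
\begin{equation}
\cG(XO)=(\cG X)O+X\cG O+\sum_A[A^\dagger,X][O,A].
\label{eq:prod}
\end{equation}
For Hermitian $O$, and with the symmetrized covariance, it gives
\begin{equation}
\frac d{dt}\Delta^2O=2\Cov\big(O,(\partial_t+\cG)O\big)+\av{\cC(O)},
\label{eq:var}
\end{equation}
where $\cC(O)=\sum_A[O,A]^\dagger[O,A]$.

Let $O=c\hat N_L+\hat B$. Up to a sign, $[O,A]$ is obtained from $A$ by replacing $u_r$ with $w_r$, where $w_L=(B-c)u_L$ and $w_R=Bu_R$. Hence
\begin{equation}
\cC(O)=\sum_r\gamma_r\big[\hat n_r\|w_r\|^2+(1\pm2\hat n_r)a^\dagger(w_r)a(w_r)\big].
\label{eq:C}
\end{equation}
As $\hat n_r$ and $\tilde\sigma$ are bounded, $\av{\cC(O)}\le C\sum_r\gamma_r\|w_r\|^2$. For $O=\hat Q$ we have $w_L=-F_Ru_L$ and $w_R=F_Lu_R$. Then $F_r^2\le F_r$ and Eq.~\eqref{eq:g} give $\av{\cC(\hat Q)}\le Cg$.

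Fix $t$, and let $\Sigma$ be the maximum of $\Delta\hat N_L$ and $\Delta\hat N_R$ on $[0,t]$. On this interval $\Delta\hat n_r\le K(\Sigma+1)/N$. For $B\ge0$ and $\tau\le t$, apply Eq.~\eqref{eq:var} to $O_\tau=\hat B(t-\tau)$. By Eq.~\eqref{eq:G},
\begin{equation}
(\partial_\tau+\cG)O_\tau=\sum_r\hat n_r\tr\Gamma_rB(t-\tau),
\label{eq:back}
\end{equation}
while $\av{\cC(O_\tau)}\le C\tr\Gamma B(t-\tau)^2$. The definition of $\cK$ gives
\begin{subequations}
\label{eq:traces}
\begin{align}
\tr\Gamma B(s)&=-\tfrac d{ds}\tr B(s),\\
\tr\Gamma B(s)^2&=-\tfrac12\tfrac d{ds}\tr B(s)^2 .
\end{align}
\end{subequations}
Initially $\Delta O_0=0$. On integrating Eq.~\eqref{eq:var}, $y=\max_\tau\Delta O_\tau$ is seen to obey $y^2\le2yK(\Sigma+1)\tr B/N+C\tr B^2$. Therefore
\begin{equation}
\Delta\hat B\le C\sqrt{\tr B^2}+2K\frac{\Sigma+1}N\tr B
\label{eq:lemma}
\end{equation}
at time $t$, and likewise at all earlier times.

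Next, $\delta\hat Q=\delta\hat N_L+\delta\hat F_L=-\delta\hat N_R-\delta\hat F_R$ implies
\begin{equation}
\Cov(\hat Q,\hat n_L-\hat n_R)=\sum_r\Cov(\hat N_r+\hat F_r,\hat n_r).
\end{equation}
The lower bound on $\phi_r'$ gives $\Cov(\hat N_r,\phi_r(\hat N_r))\ge\Delta^2\hat N_r/(KN)$. With the Cauchy-Schwarz inequality for the other contributions, each term of the sum is at least
\begin{equation}
\frac{\Delta^2\hat N_r}{2KN}-\frac CN\big(1+\Delta^2\hat F_r\big).
\end{equation}
Since $\Delta^2\hat Q\le2\Delta^2\hat N_r+2\Delta^2\hat F_r$, Eqs.~\eqref{eq:law} and \eqref{eq:var} yield
\begin{equation}
\frac d{dt}\Delta^2\hat Q\le\frac gN\Big[-\frac{\Delta^2\hat Q}K+CN+C\sum_r\Delta^2\hat F_r\Big].
\end{equation}
The common factor $g$ drops out of the resulting bound on $\Delta^2\hat Q$, which starts from zero. Using Eq.~\eqref{eq:lemma} with $\tr F_r^2\le\tr F_r\le M\le N$, and $\Delta\hat N_r\le\Delta\hat Q+\Delta\hat F_r$, we find
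\begin{equation}
\Sigma^2\le CN+C(M/N)^2\Sigma^2 .
\end{equation}
For $M\le c_0N$ with $c_0$ small enough, we obtain at all times
\begin{equation}
\Delta\hat N_r\le C\sqrt N,\quad \Delta\hat n_r\le\frac C{\sqrt N},\quad \Delta\hat F_r\le C\sqrt M .
\label{eq:sds}
\end{equation}

We record one more consequence. Let $\|O\|_\rho=\av{O^\dagger O}^{1/2}$. For $B\ge0$, Eq.~\eqref{eq:lemma} and $\tilde\sigma\le C$ give $\|\hat B\|_\rho\le C\tr B$. By polarization,
\begin{equation}
\|a^\dagger(w)a(w')\|_\rho\le C\|w\|\,\|w'\|,
\label{eq:bilinear}
\end{equation}
and the same holds for $a(w')a^\dagger(w)$.

\section{Gaussian fluctuations}
\label{app:clt}

In this appendix, $C$ may also depend on $\xi$, and $|\lambda|\le|\xi|/\sqrt N$.

\subsection{The noise term}

Set $Y_L=F_R\Gamma_LF_R$, $Y_R=F_L\Gamma_RF_L$ and $p_r=\tr Y_r$. Equation~\eqref{eq:C} becomes
\begin{equation}
\cC(\hat Q)=\sum_r\big[p_r\hat n_r+(1\pm2\hat n_r)\hat Y_r\big].
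\label{eq:CQ}
\end{equation}
From $\cK(BB')=(\cK B)B'+B\cK B'+B\Gamma B'$ and Eq.~\eqref{eq:F}, we get $\cK(F_LF_R)=-Y_L-Y_R$, i.e.,
\begin{equation}
\int_0^\infty ds\,[Y_L(s)+Y_R(s)]=F_LF_R .
\label{eq:FF}
\end{equation}
Let $m_{rr'}=\int_0^\infty ds\,\tr\Gamma_{r'}Y_r(s)$. Equations~\eqref{eq:traces} and \eqref{eq:FF} give
\begin{equation}
\sum_{r'}m_{rr'}=p_r,\qquad \sum_rm_{rr'}=g-p_{r'} .
\end{equation}
It follows that $p_L+p_R=g$, $m_{LL}=m_{RR}$ and $m_{LR}+m_{RL}=g-2m_{LL}$.

For $s\ge0$, $\gamma_L\langle u_L|F_RW_s|u_L\rangle$ is the autocorrelation function of the amplitude $\sqrt{\gamma_L\gamma_R}\langle u_R|W_s|u_L\rangle$. Its Hermitian extension to $s<0$ has Fourier transform $\mathcal T(E)$, so Parseval's identity gives $2m_{LL}=g_2$. Comparison with Eq.~\eqref{eq:S} now shows that
\begin{equation}
S=\sum_r\Big[p_r\nu_r+(1\pm2\nu_r)\sum_{r'}m_{rr'}\nu_{r'}\Big].
\label{eq:S2}
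\end{equation}
In particular, $|S|\le Cg$. For $Y=Y_L$ or $Y_R$, Eqs.~\eqref{eq:traces} and \eqref{eq:FF} also give
\begin{subequations}
\label{eq:sum}
\begin{align}
\int_0^\infty ds\,\tr\Gamma Y(s)&\le g,\\
\int_0^\infty ds\,s\tr\Gamma Y(s)&=\int_0^\infty ds\,\tr Y(s)\le M .
\end{align}
\end{subequations}
These sum rules will take the place of a relaxation time.

\subsection{Evolution of the exponential}

Let $U=e^{i\lambda\delta\hat Q}$ and $A'_\theta=e^{-i\theta\hat Q}[\hat Q,A]e^{i\theta\hat Q}$. Then
\begin{equation}
[U,A]=iU\int_0^\lambda d\theta\,A'_\theta .
\label{eq:UA}
\end{equation}
The operator $\cG\hat Q$ commutes with $\hat Q$. We differentiate $U^\dagger\cG U$ with respect to $\lambda$, apply Eq.~\eqref{eq:prod} to $\delta\hat Q\,U$, and integrate again, to find
\begin{equation}
U^\dagger\cG U=i\lambda\cG\hat Q-\sum_A\int_0^\lambda\! d\theta\int_0^\theta\! d\theta'\,A'^{\dagger}_\theta A'_{\theta'} .
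\end{equation}
Conjugation with $e^{i\theta\hat Q}$ only multiplies $w_L$ by $e^{i\theta F_R}$, and $w_R$ by $e^{-i\theta F_L}$. This preserves their norms, and moves them by at most $|\theta|\,\|w_r\|$. With Eq.~\eqref{eq:bilinear} and $\sum_r\gamma_r\|w_r\|^2=g$, we obtain, at fixed $\lambda$,
\begin{equation}
(\partial_t+\cG)U=U\Big[i\lambda\,\delta(\cG\hat Q)-\frac{\lambda^2}2\cC(\hat Q)+\mathcal R\Big],
\label{eq:GU}
\end{equation}
where $\|\mathcal R\|_\rho\le Cg|\lambda|^3$. By Eqs.~\eqref{eq:law}, \eqref{eq:sds} and \eqref{eq:bilinear}, the whole square bracket has $\|\cdot\|_\rho\le Cg/N$.

\subsection{Replacement of the noise by its stationary value}

Let $Y=Y_L$ or $Y_R$. We first bound $\av{\delta\hat Y\,U}_t$. At fixed $\lambda$, differentiate $\av{\delta\hat Y(s)\,U}_\tau$ with respect to $\tau$, where $s=t-\tau$ and both factors are centered at time $\tau$. The product rule \eqref{eq:prod} produces three terms.

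By Eqs.~\eqref{eq:back} and \eqref{eq:sds}, the first is at most $CN^{-1/2}\tr\Gamma Y(s)$ in modulus. By Eq.~\eqref{eq:GU} and $\Delta\hat Y(s)\le C\tr Y(s)$, the second is at most $C(g/N)\tr Y(s)$. By Eqs.~\eqref{eq:UA} and \eqref{eq:bilinear}, the third is at most
\begin{align}
&C|\lambda|\sum_r\gamma_r\|Y(s)u_r\|\,\|w_r\|\notag\\
&\qquad\le C|\lambda|\sqrt{g\,\tr Y(s)\,\tr\Gamma Y(s)},
\end{align}
where we used $Y(s)^2\le Y(s)\tr Y(s)$. The initial value vanishes. Integration with Eqs.~\eqref{eq:sum}, and the Cauchy-Schwarz inequality for the third term, give
\begin{equation}
|\av{\delta\hat Y\,U}_t|\le Cg\sqrt{M/N}.
\label{eq:decor}
\end{equation}
Complex conjugation and $\lambda\to-\lambda$ give the same bound for the reverse operator order.

We turn to the mean of $\hat Y_r$. Equations~\eqref{eq:main1} and \eqref{eq:main2}, with $|\dot x|\le Cg$, imply $|\av{\hat n_r}_{t-s}-\nu_r(t)|\le C(M+gs)/N$ for $0\le s\le t$. We insert this in the representation \eqref{eq:sigma} of $\tilde\sigma$. By Eqs.~\eqref{eq:traces} and \eqref{eq:sum},
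\begin{equation}
\Big|\av{\hat Y_r}_t-\sum_{r'}m_{rr'}\nu_{r'}(t)\Big|\le Cg\frac MN+C\tr Y_r(t).
\label{eq:meanY}
\end{equation}
Finally, $\hat n_r$ commutes with $U$, and $\|\hat n_r-\nu_r\|_\rho\le C\sqrt{M/N}$. Since $\|\hat Y_r\|_\rho\le Cg$, replacing $\hat n_r$ by $\nu_r$ in Eq.~\eqref{eq:CQ} changes $\av{U\cC(\hat Q)}$ by at most $Cg\sqrt{M/N}$. With Eqs.~\eqref{eq:S2}, \eqref{eq:decor} and \eqref{eq:meanY}, we arrive at
\begin{equation}
|\av{U\cC(\hat Q)}_t-S\av U_t|\le Cg\sqrt{\frac MN}+C\sum_r\tr Y_r(t).
\label{eq:noise}
\end{equation}

\subsection{The characteristic function}

Let $\kappa_L=\phi_L'(x)$ and $\kappa_R=\phi_R'(N-x)$. Taylor expansion about $\av{\hat N_r}$, with Eqs.~\eqref{eq:main1} and \eqref{eq:main2}, gives $\delta\hat n_r=\kappa_r\delta\hat N_r+\mathcal R_r$, where
\begin{equation}
\av{|\mathcal R_r|}\le C\big(N^{-1}+MN^{-3/2}\big)\le C\sqrt M/N .
\end{equation}
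Since $I'(x)=g(\kappa_L+\kappa_R)$, Eq.~\eqref{eq:law} implies
\begin{equation}
\delta(\cG\hat Q)+I'(x)\delta\hat Q=g\big(\kappa_L\delta\hat F_L-\kappa_R\delta\hat F_R-\mathcal R_L+\mathcal R_R\big).
\end{equation}
All these operators commute with each other and with $U$. By Eq.~\eqref{eq:sds}, the mean absolute value of the right-hand side is at most $Cg\sqrt M/N$.

Fix $t$, and let $\lambda$ depend on time according to
\begin{equation}
\lambda_\tau=\frac\xi{\sqrt N}\exp\Big[-\int_\tau^tds\,I'(x(s))\Big].
\end{equation}
For $\chi(\tau)=\av{e^{i\lambda_\tau\delta\hat Q}}_\tau$, the last estimate and Eqs.~\eqref{eq:GU} and \eqref{eq:noise} yield
\begin{equation}
\Big|\dot\chi+\frac{\lambda_\tau^2}2S\chi\Big|\le\frac CN\Big[g|\lambda_\tau|\sqrt M+\sum_r\tr Y_r(\tau)\Big].
\label{eq:chi}
\end{equation}
Because $I'\ge2g/(KN)$, we have $\int_0^td\tau\,g|\lambda_\tau|\le C\sqrt N$ and $\int_0^td\tau\,\lambda_\tau^2|S|\le C$. By Eqs.~\eqref{eq:sum}, the right-hand side of Eq.~\eqref{eq:chi} thus integrates to at most $C\sqrt{M/N}$. Furthermore, $\chi(0)=1$, and Eq.~\eqref{eq:v} gives $\int_0^td\tau\,\lambda_\tau^2S=\xi^2v(t)/N$. Hence
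\begin{equation}
|\chi(t)-e^{-\xi^2v(t)/2N}|\le C\sqrt{M/N}.
\end{equation}
Replacing $\delta\hat Q$ by the commuting operator $\hat N_L-N_L(t)$ changes $\chi(t)$ by at most $|\lambda_t|(\Delta\hat F_L+C)\le C\sqrt{M/N}$. This proves Eq.~\eqref{eq:main3}.

\section{Stationary current of interacting chains}
\label{app:int}

We combine the algebraic uniqueness argument for boundary driven chains \cite{Prosen,Yoshida} with a quantitative form of the positivity of entropy production \cite{Spohn}. Related results on such stationary states are found in Ref.~\cite{Carlen}.

For either contact $r$, and any complex function $D$ of the site occupations, the operators $H_S+D$, $a_r$ and $a_r^\dagger$ generate the full matrix algebra. To see this, perform a Jordan-Wigner transformation starting from that contact. The algebra contains all operators on the first spin. If it contains all operators on the first $j$ spins, it contains the two blocks of $H_S+D$ which flip spin $j$. As the tunneling strengths do not vanish, these provide the raising and lowering operators of spin $j+1$.

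Let $\rho$ be a stationary state of $\cL_\bn$, with jump operators $A$, and let $\rho|\zeta\rangle=0$. From $\langle\zeta|\cL_\bn\rho|\zeta\rangle=0$ we get $\rho A^\dagger|\zeta\rangle=0$. Then $(\cL_\bn\rho)|\zeta\rangle=0$ gives $\rho(H_S+\frac i2\sum_AA^\dagger A)|\zeta\rangle=0$. On $\Omega$, at least one contact has $0<n_r<1$, so the kernel of $\rho$ is invariant under the full algebra, and is trivial.

Every stationary state thus has full rank. It is unique, since a line through two of them would contain one of lower rank. As the semigroup is bounded, the eigenvalue zero is algebraically simple. Consequently $\rho$ and the reduced resolvent are analytic in $\bn$ near $\Omega$, and so is
\begin{equation}
\cI=\gamma_L\big(n_L-\Tr a_1^\dagger a_1\rho\big)=\gamma_R\big(\Tr a_M^\dagger a_M\rho-n_R\big).
\end{equation}
Let $z_r=n_r/(1-n_r)$ and $\varrho_r\propto z_r^{\hat N_S}$. For $n_L=n_R$, the state $\varrho_r$ is stationary and $\cI=0$. Hence $g(\bn)=\cI/(n_L-n_R)$ is analytic. If one $n_r$ vanishes, then $g(\bn)>0$ because $\rho$ has full rank.

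For $0<n_L,n_R<1$, define
\begin{equation}
Z_r=n_ra_r^\dagger\rho-(1-n_r)\rho a_r^\dagger .
\end{equation}
Let $\rho|k\rangle=\pi_k|k\rangle$, and abbreviate $y=n_r\pi_k$, $y'=(1-n_r)\pi_l$. Writing out $\Tr[(\cL_\bn\rho)\log\rho]=0$ in this basis gives
\begin{align}
\cI\log\frac{z_L}{z_R}&=\sum_{r,k,l}\gamma_r|\langle l|a_r^\dagger|k\rangle|^2(y-y')\log\frac y{y'}\notag\\
&\ge\sum_r\gamma_r\|Z_r\|_2^2 ,
\label{eq:ep}
\end{align}
where $\|\cdot\|_2$ is the Hilbert-Schmidt norm. We used $(y-y')\log(y/y')\ge(y-y')^2$ for $0<y,y'\le1$.

The dissipator of contact $r$ maps $\rho$ to $\frac{\gamma_r}2[Z_r,a_r]+\mathrm{H.c.}$ Stationarity therefore implies $\|[H_S,\rho]\|_2\le C\sum_r\|Z_r\|_2$. Now consider, on Hermitian matrices, the linear map
\begin{equation}
X\mapsto\big([H_S,X],\ n_ra_r^\dagger X-(1-n_r)Xa_r^\dagger\big).
\end{equation}
It annihilates $\varrho_r$. Conversely, if it annihilates $X$, then $\varrho_r^{-1}X$ commutes with $H_S$, $a_r$ and $a_r^\dagger$, and is a multiple of the identity. The map is thus injective on traceless matrices, with an inverse which is bounded locally uniformly in $n_r\in(0,1)$.

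Applying this to $X=\rho-\varrho_r$ for both $r$, we find $\|\varrho_L-\varrho_R\|_2\le C\sum_r\|Z_r\|_2$. The state $\varrho_r$ has site occupation $n_r$, so $|n_L-n_R|$ obeys a bound of the same form. Equation~\eqref{eq:ep} becomes
\begin{equation}
\cI\log(z_L/z_R)\ge(n_L-n_R)^2/C,
\end{equation}
locally uniformly in $\bn\in(0,1)^2$. Hence $g(\bn)>0$ for $n_L\ne n_R$ and, by taking the limit, also for $n_L=n_R$. This proves Eq.~\eqref{eq:gint}.

\begin{thebibliography}{99}
\bibitem{Datta} S. Datta, \textit{Electronic Transport in Mesoscopic Systems} (Cambridge University Press, 1995).
\bibitem{Landi} G. T. Landi, D. Poletti, and G. Schaller, Rev. Mod. Phys. \textbf{94}, 045006 (2022).
\bibitem{Brantut} J.-P. Brantut, J. Meineke, D. Stadler, S. Krinner, and T. Esslinger, Science \textbf{337}, 1069 (2012).
\bibitem{Krinner} S. Krinner, T. Esslinger, and J.-P. Brantut, J. Phys.: Condens. Matter \textbf{29}, 343003 (2017).
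\bibitem{Bruderer} M. Bruderer and W. Belzig, Phys. Rev. A \textbf{85}, 013623 (2012).
\bibitem{Gallego} F. Gallego-Marcos, G. Platero, C. Nietner, G. Schaller, and T. Brandes, Phys. Rev. A \textbf{90}, 033614 (2014).
\bibitem{Schaller} G. Schaller, C. Nietner, and T. Brandes, New J. Phys. \textbf{16}, 125011 (2014).
\bibitem{Amato} G. Amato, H.-P. Breuer, S. Wimberger, A. Rodr\'iguez, and A. Buchleitner, Phys. Rev. A \textbf{102}, 022207 (2020); arXiv:2002.01838.
\bibitem{AmatoLetter} G. Amato, H.-P. Breuer, S. Wimberger, A. Rodr\'iguez, and A. Buchleitner, arXiv:2002.01845.
\bibitem{Esposito} M. Esposito and P. Gaspard, Phys. Rev. E \textbf{68}, 066112 (2003).
\bibitem{Breuer} H.-P. Breuer, Phys. Rev. A \textbf{75}, 022103 (2007).
\bibitem{Riera} A. Riera-Campeny, A. Sanpera, and P. Strasberg, Phys. Rev. A \textbf{105}, 022119 (2022).
\bibitem{Moreira} S. V. Moreira, P. Samuelsson, and P. P. Potts, Phys. Rev. Lett. \textbf{131}, 220405 (2023).
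\bibitem{Kolovsky} A. R. Kolovsky, arXiv:2601.22553.
\bibitem{Nguyen} T. D. T. Nguyen, arXiv:1807.09523.
\bibitem{Franco} M. Franco, T. Franco, and P. Gon\c{c}alves, arXiv:2604.02579.
\bibitem{Doyle} P. G. Doyle and J. L. Snell, \textit{Random Walks and Electric Networks} (Mathematical Association of America, 1984).
\bibitem{Buttiker} M. B\"uttiker, J. Phys.: Condens. Matter \textbf{5}, 9361 (1993).
\bibitem{Levitov} L. S. Levitov and G. B. Lesovik, JETP Lett. \textbf{58}, 230 (1993).
\bibitem{Blanter} Ya. M. Blanter and M. B\"uttiker, Phys. Rep. \textbf{336}, 1 (2000).
\bibitem{Pavliotis} G. A. Pavliotis and A. M. Stuart, \textit{Multiscale Methods: Averaging and Homogenization} (Springer, 2008).
\bibitem{Lindblad} G. Lindblad, Commun. Math. Phys. \textbf{48}, 119 (1976).
\bibitem{Prosen} T. Prosen, J. Phys. A \textbf{48}, 373001 (2015).
\bibitem{Yoshida} H. Yoshida, Phys. Rev. A \textbf{109}, 022218 (2024).
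\bibitem{Spohn} H. Spohn, J. Math. Phys. \textbf{19}, 1227 (1978).
\bibitem{Carlen} E. A. Carlen, D. A. Huse, and J. L. Lebowitz, arXiv:2408.06887.
\end{thebibliography}

\end{document}
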